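\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[left=2.8cm,right=2.8cm,bottom=3.1cm,top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\B}{\mathcal B}
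\newcommand{\Bh}{\widehat{\mathcal B}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sBh}{\widehat{\mathsf B}}
\newcommand{\Lh}{\widehat{\mathcal L}}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prim}{Prim}

\title[Lifted Bloch complexes]{Lifted Bloch complexes and integral motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zickert lifted Goncharov's complex $\Gamma(F,n)$ to a complex $\Gh(F,n)$ built from the functional equations of a holomorphic polylogarithm $\Lh_n$. He asked whether it computes integral motivic cohomology, with $(n-1)!\Lh_n$ as the cycle map. We show for every $n\geq2$ that over an algebraically closed field, away from the characteristic, the cohomology of the two complexes differs by exactly one copy of $\Q/\Z$ in degree one. For such fields the integral statement is therefore equivalent to Goncharov's rational conjecture. We construct, unconditionally, a Galois equivariant map from $H^1(\Gh(\C,n))$ to $\HM^1(\Qb,\Z(n))$ which is bijective on torsion and turns the cycle map into $(n-1)!\Lh_n$. In weight three this gives all the integral motivic cohomology of every number field by Galois descent. Finally, we show that $\Gh(\Q,n)$ itself fails to compute integral motivic cohomology for every $n\geq3$.
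\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $n\geq2$ and let $\widehat\C=\{(u,v)\in\C^2\mid e^u+e^v=1\}$. A path $\gamma$ in $\C\setminus\{0,1\}$ which leaves $0$ along the positive real axis determines branches $u=\log z$ and $v=\log(1-z)$, so it ends at a point of $\widehat\C$. Zickert's holomorphic polylogarithm $\Lh_n$~\cite{Z} is the function on $\widehat\C$ given by
\begin{equation}\label{eq:Ln}
(-1)^n(n-1)!\,\Lh_n(u,v)=\int_\gamma u^{n-1}dv-\frac1nu^{n-1}v\in\C/(2\pi i)^n\Z.
\end{equation}

\begin{notation}
For an infinite field $F$ we put $F^\flat=F\setminus\{0,1\}$ and fix a torsion free extension
\[
0\to\Z\tau\to E\overset{\pi}{\to}F^*\to0.
\]
We let $\widehat F=\{(u,v)\in E\times E\mid\pi(u)+\pi(v)=1\}$. If $F$ is given as a subfield of $\C$, we take $\pi=\exp$ and $\tau=2\pi i$. A ring as a subscript denotes the tensor product with that ring, and $G_F$ is the absolute Galois group.
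\end{notation}

Zickert defines quotients $\Bh_k(\widehat F)=\Z[\widehat F]/\Rt_k(F)$ by formal functional equations of $\Lh_k$, and arranges them in a complex
\begin{equation}\label{eq:complex}
\Gh(F,n)\colon\quad\Bh_n(\widehat F)\to\Bh_{n-1}(\widehat F)\otimes E\to\cdots\to\Bh_2(\widehat F)\otimes\wedge^{n-2}(E)\to\wedge^n(E)
\end{equation}
in degrees $1,\dots,n$. The differential $\delta$ sends $[u,v]\otimes a$ to $[u,v]\otimes u\wedge a$, and to $u\wedge v\wedge a$ in the last step. As in~\cite{Z}, the relation $x\wedge x=0$ is imposed when $n>2$, and only antisymmetry when $n=2$. His main results~\cite[Thms.~4.4--4.7]{Z} are that $r[u,v]=[\pi(u)]$ defines a chain map to Goncharov's complex $\Gamma(F,n)$, that $\Lh_n$ vanishes on $\Rt_n(\C)$, and that on $H^1(\Gh(\C,n))$ the real or imaginary part of $\Lh_n$ is the single valued polylogarithm. Our purpose is to determine what the lifted complex computes.

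\subsection{Motivic cohomology}
Let $\cl\colon\HM^1(\C,\Z(n))\to\C/(2\pi i)^n\Z$ be Bloch's cycle map~\cite{Bl}.

\begin{conjecture}[Goncharov~\cite{Go}]\label{conj:G}
$H^i(\Gamma(F,n))_\Q\cong\HM^i(F,\Z(n))_\Q$ for $1\leq i\leq n$.
\end{conjecture}

\begin{question}[{Zickert~\cite[\S1.2, \S1.4]{Z}}]\label{q:Z}\leavevmode
\begin{enumerate}
\item Is $H^i(\Gh(F,n))\cong\HM^i(F,\Z(n))$ for $1\leq i\leq n$?
\item When $F=\C$, does $\cl$ correspond to $(n-1)!\Lh_n$?
\item What are the kernel and cokernel of $r\colon H^i(\Gh(F,n))\to H^i(\Gamma(F,n))$?
\end{enumerate}
\end{question}

\subsection{Earlier work}
In weight two, with five term relations in place of $\Rt_2$, the answers for $\C$ are due to Neumann~\cite{Ne} and Goette--Zickert~\cite{GZ}. The extended Bloch group is an extension of the Bloch group by $\Q/\Z$, and it is isomorphic to the indecomposable part of $K_3(\C)$. Zickert~\cite{Z1} identified it with indecomposable $K_3$ for number fields too.

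In higher weight the comparisons known to us are rational. For a number field $K$, Beilinson--Deligne~\cite{BD} and de Jeu~\cite{dJ} map the higher Bloch group to $K_{2n-1}(K)_\Q$; the resulting polylogarithm modulo $(2\pi i)^n\Q$ is discussed in~\cite{ZG}. Kupers, Rudenko and Sierra~\cite{KRS1,KRS2} have recently described the motivic Lie coalgebra of a number field, and their work gives Conjecture~\ref{conj:G} for number fields in weight three. The form $d\Lh_n$ has been generalized to multiple polylogarithms in~\cite{GKLZ}. We know of no earlier answer to any part of Question~\ref{q:Z} for $n\geq3$.

\subsection{Summary of results}
A field is \emph{large} if every smooth curve with a rational point has infinitely many. Algebraically closed fields, $\mathbb R$, $\Q_p$ and $k((t))$ are large. Our first result extends Neumann's exact sequence to all weights.

\begin{theorem}[Proof in Sections~\ref{sec:compare}--\ref{sec:torsion}]\label{thm:A}
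Let $n\geq2$.
\begin{enumerate}
\item If $F$ is large, then $r\colon\Gh(F,n)_\Q\to\Gamma(F,n)_\Q$ is a quasi-isomorphism.
\item Let $F$ be algebraically closed. Put $A=\Z$ in characteristic $0$ and $A=\Z[1/p]$ in characteristic $p$. Then $\Gamma(F,n)_A=\Gamma(F,n)_\Q$, the map $r$ is an isomorphism on $H^i(-)_A$ for $i\geq2$, and there is an exact sequence
\[
0\to\Q/A\to H^1(\Gh(F,n))_A\overset{r}{\to}H^1(\Gamma(F,n))_A\to0.
\]
\item If $F\subset\C$ is algebraically closed, then $(n-1)!\Lh_n$ maps the subgroup $\Q/\Z$ isomorphically onto $(2\pi i)^n\Q/(2\pi i)^n\Z$.
\end{enumerate}
\end{theorem}

In particular, Zickert's vanishing theorems have a converse. An element $\beta\in\Z[\widehat\C]$ lies in $\Rt_n(\C)$ \emph{if and only if} its images under $\delta$, $r$ and $\Lh_n$ are zero.

\begin{corollary}[Proof in Section~\ref{sec:cors}]\label{cor:equiv}
For algebraically closed $F$, Question~\ref{q:Z}(a) with coefficients in $A$ has a positive answer if and only if Conjecture~\ref{conj:G} holds for $(F,n)$. This is the case for $\Qb$ when $n\leq3$, and for $\overline\F_p$ for all $n$.
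\end{corollary}

The comparison with the cycle map needs no conjecture. Put $\widehat H_n=H^1(\Gh(\C,n))$.

\begin{theorem}[Proof in Section~\ref{sec:cycle}]\label{thm:B}
For every $n\geq2$ the group $\widehat H_n$ equals $H^1(\Gh(\Qb,n))$ and is naturally a discrete $G_\Q$-module. There is a $G_\Q$-equivariant homomorphism
\[
\lambda_n\colon\widehat H_n\to\HM^1(\Qb,\Z(n))\qquad\text{with}\qquad\cl\circ\lambda_n=(n-1)!\,\Lh_n .
\]
It is bijective on torsion subgroups, and it is an isomorphism if $n\leq3$.
\end{theorem}

Let $\nu_n=\ell$ if $n>2$ is a power of a prime $\ell$, and let $\nu_n=1$ otherwise.

\begin{corollary}[Proof in Section~\ref{sec:cors}]\label{cor:NF}
Let $K\subset\C$ be a number field.
\begin{enumerate}
\item If $n\leq3$, then $\HM^i(K,\Z(n))\cong H^{i-1}(G_K,\widehat H_n)$ for $1\leq i\leq n$. For arbitrary $n$ this holds for $3\leq i\leq n$, and for $i=1$ it holds on torsion subgroups.
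\item For every $n$, the map $\nu_n\lambda_n$ takes $H^1(\Gh(K,n))$ into $\HM^1(K,\Z(n))$.
\end{enumerate}
\end{corollary}

Part (b) is an integral form of the map of Beilinson--Deligne and de Jeu. The next result shows that the factor $\nu_n$ is necessary when $n$ is odd, and that $\Gh(K,n)$ cannot replace Galois descent in part (a).

\begin{theorem}[Proof in Section~\ref{sec:counter}]\label{thm:C}
Let $n\geq3$ and let $\ell$ be an odd prime.
\begin{enumerate}
\item If $n$ is a power of $\ell$, then $H^1(\Gh(\Q,n))$ has an element of order $\ell$ on which $\Lh_n\neq0$.
\item If $\ell\leq n-3$ and $K$ is a number field with no root of unity of order $\ell$, then $H^{n-\ell}(\Gh(K,n))$ surjects onto $\Z/\ell$.
\item $H^n(\Gh(\Q,n))=0$.
\end{enumerate}
Consequently, Question~\ref{q:Z}(a) has a negative answer for $F=\Q$ and every $n\geq3$. For $n\neq4$ the answer remains negative after inverting $2$.
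\end{theorem}

\begin{remark}
We do not prove Conjecture~\ref{conj:G} for $\C$, so Question~\ref{q:Z}(a) for $\C$ is reduced to that conjecture and not settled. Likewise, we do not prove that $\lambda_n$ is bijective for $n\geq4$. The definition of $\Rt_n(F)$ in~\cite{Z} has to be made precise at a few points for the results of~\cite{Z} to hold; see Remark~\ref{rm:conventions}.
\end{remark}

\section{The lifted Bloch complexes}\label{sec:def}
Curves are smooth and geometrically connected. A \emph{lattice} is a free abelian group of finite rank.

\subsection{Review of Goncharov's relations}
The complex $\Gamma(F,n)$ has the shape~\eqref{eq:complex}, with $F^*$ in place of $E$ and $\B_k(F)=\Z[P^1_F]/R_k(F)$ in place of $\Bh_k(\widehat F)$. Here $\delta[z]=[z]\otimes z$ in weight $k>2$ and $\delta[z]=z\wedge(1-z)$ in weight $2$, and $\delta$ kills $[0]$, $[1]$ and $[\infty]$. The group $R_k(F)$ is generated by $[0]$, $[\infty]$ and all $\alpha(p)-\alpha(q)$, where $Y$ is a curve, $p,q\in Y(F)$, and $\alpha\in\Z[P^1_{F(Y)}]$ satisfies $\delta\alpha=0$. We call $\alpha$ \emph{closed} if $\delta\alpha=0$ after tensoring with $\Q$.

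We use two standard relations, both of which follow by induction on $n$:
\begin{equation}\label{eq:dist}
[x^m]=m^{n-1}\sum_{\zeta^m=1}[\zeta x]\ \text{ in }\B_n(F),\qquad[x]+(-1)^n[x^{-1}]=0\ \text{ in }\B_n(F)_\Q.
\end{equation}
In the first, $X^m-1$ is assumed to split in $F$ and its roots are counted with multiplicity.

\begin{lemma}\label{lem:spec}\leavevmode
\begin{enumerate}
\item Let $Z$ be an integral variety and $\beta\in R_l(F(Z))$. Then $\beta(z)\in R_l(F(z))$ for all points $z$, closed or not, of a dense open subset.
\item Let $Y(F)$ be infinite, let $\sum r_i[z_i]\in\Q[F(Y)^\flat]$ be closed of weight $n$, and let $\psi_1,\dots,\psi_j\colon F(Y)^*\to\Q$ be homomorphisms with $1\leq j\leq n-2$. For every $p\in Y(F)$ we have
\[
\sum r_i\psi_1(z_i)\cdots\psi_j(z_i)[z_i(p)]=0\quad\text{in }\B_{n-j}(F)_\Q.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that $\beta=\alpha(p)-\alpha(q)$. Shrinking $Z$, spread out the curve to a smooth family $\mathcal Y\to Z$ with two sections. The equation $\delta\alpha=0$ follows from finitely many multiplicative relations and finitely many elements of $R_{l-1}(F(\mathcal Y))$. By induction on $l$ these persist on a dense open subset of $\mathcal Y$. After shrinking $Z$ again, this subset contains the generic point of every fiber.

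For (b), iterating $\delta$ shows that the sum vanishes in $\B_{n-j}(F(Y))_\Q$ before evaluation at $p$. In particular it is closed, so its value is independent of $p$. By (a) the value is zero for almost all $p$.
\end{proof}

\subsection{Review of Zickert's relations}
Let $\Lambda$ be a lattice and $\alpha=\sum r_i(u_i,v_i)\in\Z[\Lambda\times\Lambda]$. For a homomorphism $\psi\colon\Lambda\to\Z$ put
\[
\partial_\psi\alpha=\sum r_i\psi(u_i)(u_i,v_i),\qquad T_\alpha=\sum r_i\,u_i^{\otimes(n-1)}\otimes v_i,\qquad\eta_n(\alpha)=\sum r_i\,u_i^{n-1}dv_i.
\]
We regard $T_\alpha$ as a multilinear form on the dual of $\Lambda$, and $\eta_n(\alpha)$ as a $1$-form with coefficients in $\Sym(\Lambda_\Q)$. The tensor $T_\alpha$ is symmetric if and only if $\eta_n(\alpha)$ is exact. This is the condition that $\alpha$ be a differential $\Lh_n$ relation in the sense of~\cite{Z}. For $2\leq l<n$, the elements $\partial_{\psi_1}\cdots\partial_{\psi_{n-l}}\alpha$ are the \emph{level $l$ projections} of $\alpha$, and they are given weight $l$.

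\begin{definition}\label{def:proper}
The element $\alpha$ has \emph{proper ambiguity} if $T_\alpha$ is symmetric and $l$ divides $T_\alpha(\psi_1,\dots,\psi_{n-l},\psi,\dots,\psi)$ for $2\leq l\leq n$ and all $\psi_j,\psi\colon\Lambda\to\Z$.
\end{definition}

\begin{definition}
A \emph{family} is an element $\alpha$ together with a curve $Y$ and a homomorphism $\rho\colon\Lambda\to F(Y)^*$ such that $\rho(u_i)+\rho(v_i)=1$. We write $z_i=\rho(u_i)$. A \emph{log-point} at $q\in Y(F)$ is a homomorphism $\tq\colon\Lambda\to E$ such that, for some local parameter $t$ at $q$ and all $x$, the leading coefficient of $\rho(x)$ is $\pi\tq(x)$. We put
\[
\tq(\alpha)=\sum_{z_i(q)\in F^\flat}r_i[\tq(u_i),\tq(v_i)]\in\Z[\widehat F].
\]
The point $q$ and its log-points are \emph{regular} if $\rho(\Lambda)$ consists of units at $q$. A log-point is \emph{permissible} if
\begin{enumerate}[label=(P\arabic*)]
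\item no $z_i$ has a pole at $q$, and the $r_i$ with $z_i(q)=1$ have sum zero;
\item $\tq(v_i)=0$ whenever $z_i(q)=0$, and $\tq(u_i)=0$ whenever $z_i(q)=1$.
\end{enumerate}
A regular log-point \emph{kills the lower levels} if it takes every level $l$ projection into $\Rt_l(F)$, for $2\leq l<n$.
\end{definition}

\begin{definition}\label{def:R}
The group $\Rt_n(F)$ is generated by the elements $\tp(\alpha)-\tq(\alpha)$, where $\alpha$ is a family with proper ambiguity, $\tp$ is regular and kills the lower levels, and $\tq$ is either regular, or permissible with $\tq(\alpha)=0$.
\end{definition}

Proper ambiguity passes to projections, so if one regular log-point of such a family kills the lower levels, then all do. The arguments of~\cite[\S4.5]{Z} show that $\sum r_i[z_i]$ is then closed, and that $\delta$ and $r$ are well defined. Note that $\eta_n$ modulo exact forms is defined on $\Bh_n(\widehat F)$. For $\psi\colon E\to\Q$ and $n>2$, the operator $\partial_\psi=(1\otimes\psi)\delta$ maps $\Bh_n(\widehat F)_\Q$ to $\Bh_{n-1}(\widehat F)_\Q$. An element of $\Z[\widehat F]$ may be viewed as a \emph{constant family}, with $\Lambda\subset E$ and $\rho=\pi$.

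\begin{remark}\label{rm:conventions}
This is~\cite[Def.~4.2]{Z}, read as follows.

First, Definition~\ref{def:proper} is Zickert's when $n\leq3$. For larger $n$ he states the divisibility only for $l=2$ and, on basis vectors, for $l=n$. That condition does not pass to projections, and Remark~\ref{rm:needed} shows that $\delta$ would not be well defined with it.

Second, in a degenerating relation we require the lower levels to be killed, and the cancellation at $q$ to take place in $\Z[\widehat F]$. The proofs of~\cite[Thms.~4.5 and 4.6]{Z} use both conditions.

Third, we use curves where Zickert uses smooth points of the scheme $X_\alpha$ defined by the equations $\rho(u_i)+\rho(v_i)=1$. Two points of a geometric component are joined by a curve~\cite[\S4.5]{Z}, and smoothness is no restriction. Indeed, let $b$ be a new basis vector which the log-points send to $0$. Adding $(u,v+2b)-2(u,v+b)+(u,v)$ to $\alpha$ changes neither $T_\alpha$ nor the values of $\alpha$ and its projections, but imposes the equations $\rho(b)=1$ and $\rho(u)+\rho(v)=1$. With new variables for partial sums, shifted by a general constant, one can impose any integer polynomial equations in this way. So $X_\alpha$ can be replaced by an open subset of the product of an affine space with a smooth model of $Y$ over the prime field.
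\end{remark}

\subsection{The map $\chi$}
Let $P^k\subset E^{\otimes k}$ be the subgroup generated by the $u^{\otimes k}$, and let $L_n=\lcm(1,\dots,n)$. We shall often use the identity
\begin{equation}\label{eq:shift}
x^{\otimes(n-1)}=\sum_{m=1}^n(-1)^{m-1}\binom nm(x+mc)^{\otimes(n-1)}.
\end{equation}
As $F$ is infinite, it shows that the elements $u\notin\Z\tau$ suffice to generate $P^{n-1}$. For $n=2$ the following map appears in~\cite{Ne,Z1}.

\begin{lemma}\label{lem:chi}
There is a homomorphism $\chi\colon P^{n-1}\to\Bh_n(\widehat F)$ with $\chi(u^{\otimes(n-1)})=[u,v+\tau]-[u,v]$ for all $(u,v)\in\widehat F$. It kills $L_n\tau^{\otimes(n-1)}$. If $n>2$, then $\delta\chi=\chi\otimes1$ on $P^{n-1}\subset P^{n-2}\otimes E$.
\end{lemma}
\begin{proof}
For a lattice $\Lambda_0\subset E$ consider
\begin{equation}\label{eq:const}
\Lambda=\Lambda_0\oplus\Z a,\qquad\rho(x+ja)=\pi(x),\qquad\tp(x+ja)=x,\qquad\tq(x+ja)=x+j\tau.
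\end{equation}
If a family has the form $\alpha=\sum r_i\big((x_i,y_i+a)-(x_i,y_i)\big)$, then $\tp$ takes $\alpha$ and all its projections to zero. Hence $\tq(\alpha)\in\Rt_n(F)$ whenever $T_\alpha=\sum r_ix_i^{\otimes(n-1)}\otimes a$ satisfies Definition~\ref{def:proper}. The case $x_i\in\Lambda_0$, $T_\alpha=0$ shows that $\chi$ is well defined. By~\eqref{eq:shift} we can also arrange that $T_\alpha=L_na^{\otimes n}$, which gives the second claim. The last claim holds on generators.
\end{proof}

\section{Comparing $\Gh(F,n)$ and $\Gamma(F,n)$}\label{sec:compare}
We treat two cases together:
\begin{enumerate}[label=(\Roman*)]
\item $F$ is large and $A=\Q$;
\item $F$ is algebraically closed and $A$ is as in Theorem~\ref{thm:A}(b).
\end{enumerate}
Call a positive integer $N$ \emph{admissible} if $N=1$ in case (I), or if $N$ is nonzero in $F$ in case (II). Then $E$ is uniquely $N$-divisible, and every positive integer is an admissible one times a unit of $A$. Write
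\[
\sBh_n=\Bh_n(\widehat F)_A,\qquad\sB_n=\B_n(F)_\Q,\qquad S^k=\Sym^k(E_\Q),\qquad\N=r(\Rt_n(F)_A)\subset A[F^\flat].
\]
By polarization, $k!\,x_1\cdots x_k$ is an integer combination of $k$th powers of sums of the $x_i$. Therefore:
\begin{equation}\label{eq:powers}
\parbox{0.85\textwidth}{Any rational multiple of $x_1\cdots x_k$ is an $A$-linear combination of $k$th powers of elements of the group generated by $x_1/N,x_2,\dots,x_k$, for some admissible $N$.}
\end{equation}
In particular $P^k_A=S^k$, with $u^{\otimes k}$ corresponding to $u^k$. Fix a homomorphism $\phi\colon E\to\Q$ with $\phi(\tau)=1$, and define
\[
\Phi_j=r\circ\partial_\phi^j\colon\sBh_n\to\sB_{n-j},\qquad[u,v]\mapsto\phi(u)^j[\pi(u)],\qquad0\leq j\leq n-2.
\]

\begin{theorem}\label{thm:structure}\leavevmode
\begin{enumerate}
\item The natural map $A[F^\flat]/\N\to\sB_n$ is an isomorphism.
\item The sequence $S^{n-1}\overset{\chi}{\to}\sBh_n\overset{\Phi}{\to}\bigoplus_{j=0}^{n-2}\sB_{n-j}\to0$ is exact.
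\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:structure}
The group $\sBh_n$ is divisible, and its torsion subgroup is $C_n=\chi(\Q\tau^{n-1})$. An element $\beta$ lies in $C_n$ if and only if $\Phi(\beta)=0$ and $\eta_n(\beta)$ is exact.
\end{corollary}
\begin{proof}
We have $\eta_n(\chi(f))=f\,d\tau$, which is exact only for $f\in\Q\tau^{n-1}$. The group $C_n$ is torsion by Lemma~\ref{lem:chi}. The claims now follow from Theorem~\ref{thm:structure}(b).
\end{proof}

We prove Theorem~\ref{thm:structure} by induction on $n$, so we assume it and its corollary in lower weights, in both cases.

\subsection{Deformation of families}\label{sec:divide}
Given a family, a log-point $\tq$ with parameter $t$, and an admissible $N$, we can \emph{divide the lattice by $N$}. Write $\rho(x)=\pi(\tq x)t^kg$ with $g(q)=1$, and put
\[
\rho(x/N)=\pi(\tq(x)/N)\,t^{k/N}g^{1/N}\in F((t^{1/N})).
\]
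These functions and $t^{1/N}$ generate the function field of a finite cover $Y'\to Y$. Then $\alpha$ is a family on $Y'$ with lattice $\frac1N\Lambda$, and $\tq$ extends to a log-point of it. Integer functionals on $\frac1N\Lambda$ are divisible by $N$ on $\Lambda$. So $T_\alpha$ becomes divisible by $N$, and each new projection is a multiple of $N$ times an old one.

Call a family with rational coefficients \emph{closed} if $T_\alpha$ is symmetric and some regular log-point takes every level $l$ projection to zero in $\Bh_l(\widehat F)_\Q$, for $2\leq l<n$. A multiple of $\alpha$ then has proper ambiguity, and its lower levels are killed by every regular log-point. If $\alpha$ has coefficients in $A$, the same is achieved by multiplying by a unit of $A$ and dividing the lattice.

\begin{lemma}\label{lem:deform}
Let $\alpha$ be a closed family with coefficients in $A$, let $p$ be a regular point, and let $\tq$ be a permissible log-point. Then $\tp(\alpha)=\tq(\alpha)$ in $\sBh_n$ for some log-point $\tp$ at $p$.
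\end{lemma}
\begin{proof}
We first show that the constant family $\beta=\tq(\alpha)$ is closed. By (P2), $T_\beta$ is the image of $T_\alpha$, so it is symmetric. A projection of $\beta$ has the form $\tq(\alpha')$, where $\alpha'$ is a projection of $\alpha$ along functionals that factor through $\tq$. The terms with $z_i(q)=1$ have coefficient zero in $\alpha'$, so $\tq$ is permissible for $\alpha'$. By induction on the weight, $\tq(\alpha')$ equals the value of $\alpha'$ at a regular log-point, which is rationally zero.

Now $\alpha-\beta$ is a closed family on the direct sum of the two lattices, and its value at $\tq$ is zero. After multiplying by a unit and dividing the lattice, Definition~\ref{def:R} applies to it. Take a point of $Y'$ over $p$, and a log-point there which is the inclusion on the second summand.
\end{proof}

\subsection{Lifting Goncharov's relations}
Let $\Delta(u,v)=(u+\tau,v)-(u,v)$. For $\beta\in A[P^1_F]$, let $\beta^\flat$ be the part of $\beta$ supported on $F^\flat$. Call $(\alpha,p,q)$ a \emph{good triple} if $\alpha=\sum r_i[z_i]\in A[F(Y)^\flat]$ is closed, all $z_i(p)$ lie in $F^\flat$, and $q$ satisfies (P1). Roots of unity prevent us from choosing logarithms of the $z_i$ and $1-z_i$ that respect all multiplicative relations. We get around this by interpolating between different logarithms.

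\begin{lemma}\label{lem:lift}
Let $(\alpha,p,q)$ be a good triple and $t$ a local parameter at $q$. Let $c_i\in E$ lift the leading coefficient of $z_i$, with $c_i=0$ if $z_i(q)=1$, and put $s_i=-\phi(c_i)$. If
\begin{equation}\label{eq:integral}
r_i\binom{s_i}{j}\in A\qquad\text{for all $i$ and }0\leq j\leq n-2,
\end{equation}
then $\alpha(p)-\alpha(q)^\flat\in\N$.
\end{lemma}
\begin{proof}
Let $U\subset F(Y)^*$ be the group of functions with value $1$ at $q$. On the torsion free group $E_Y=E\times\Z\times U$ define $\rho(c,k,g)=\pi(c)t^kg$ and $\tq(c,k,g)=c$. Then $\rho$ maps onto $F(Y)^*$ with kernel $\Z\tau$. The element $\bar x=x-\phi(\tq x)\tau$ of $(E_Y)_\Q$ therefore depends only on $\rho(x)$. Choose lifts $u_i,v_i$ of $z_i,1-z_i$ with $\tq(u_i)=c_i$, and with $\tq(v_i)=0$ if $z_i(q)=0$. Put
\[
\alpha_0=\sum_ir_i\sum_{j=0}^{n-2}\binom{s_i}{j}\Delta^j(u_i,v_i).
\]
Since $\bar u_i=u_i+s_i\tau$, Newton's interpolation formula gives
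\[
\eta_n(\alpha_0)=\sum r_i\big(\bar u_i^{\,n-1}-b_i\tau^{n-1}\big)dv_i,\qquad b_i=(n-1)!\binom{s_i}{n-1}.
\]
The form $\sum r_i\bar u_i^{\,n-1}d\bar v_i$ is exact because $\alpha$ is closed. Hence $\eta_n(\alpha_0)\equiv f\,d\tau$ modulo exact forms, where
\[
f=\sum r_i\Big(\phi(\tq v_i)\,\bar u_i^{\,n-1}+(n-1)b_i\,\tau^{n-2}v_i\Big).
\]
If $z_i(q)=0$ then $\phi(\tq v_i)=0$, and if $z_i(q)=1$ then $b_i=0$. Thus $f$ only involves elements whose images under $\rho$ are units at both $p$ and $q$.

After dividing the lattice and replacing $Y$ by the resulting cover, \eqref{eq:powers} lets us write $f=\sum n_kx_k^{n-1}$, with $n_k\in A$ and with each $\rho(x_k)$ a unit at $p$ and $q$. By~\eqref{eq:shift} with a general $c\in E$, we may assume that $\rho(x_k)\neq1$ at $p$ and $q$. Let $y_k\in E_Y$ lift $1-\rho(x_k)$, and put
\begin{equation}\label{eq:lift}
\widehat\alpha=\alpha_0-\sum n_k\big((x_k,y_k+\tau)-(x_k,y_k)\big).
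\end{equation}
This is a family on the lattice generated by $\tau$ and its entries. The form $\eta_n(\widehat\alpha)$ is exact, $p$ is regular, and $\tq$ is permissible.

We claim that $\widehat\alpha$ is closed. Let $\tp$ be a log-point at $p$. For rational functionals $\psi_1,\dots,\psi_j$ with $1\leq j\leq n-2$, Newton's formula gives
\[
r\big(\tp(\partial_{\psi_1}\cdots\partial_{\psi_j}\widehat\alpha)\big)=\sum r_i\psi_1(\bar u_i)\cdots\psi_j(\bar u_i)[z_i(p)].
\]
This is zero in $\sB_{n-j}$ by Lemma~\ref{lem:spec}(b). Taking some of the functionals to be $\phi\circ\tp$, we see that $\Phi$ kills the value at $\tp$ of every projection of $\widehat\alpha$. These values are torsion by Corollary~\ref{cor:structure} in lower weight, which proves the claim. Now apply Lemma~\ref{lem:deform} to $\widehat\alpha$, and then apply $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
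Let $\N'$ be generated by the elements $\alpha(p)-\alpha(q)^\flat$ for all good triples. Then $\N\subset\N'$. In case (I), condition~\eqref{eq:integral} is empty, so $\N=\N'$.

In case (II) we extract roots, as Dupont--Sah~\cite{DS} and Suslin~\cite{Su} do in weight two. For admissible $M$ let $D_M[z]=\sum_{y^M=z}[y]$. By~\eqref{eq:dist}, $D_M$ takes a good triple to a good triple on a cover with parameter $t^{1/M}$. By (P1) we have $(D_M\alpha)(q)^\flat=D_M(\alpha(q)^\flat)$. Hence $D_M\N'\subset\N'$.

If the $s_i$ of a good triple lie in $\frac1w\Z$, those of $D_M\alpha$ lie in $\frac1{wM}\Z$. For such $s$ and $j\leq n-2$,
\begin{equation}\label{eq:denoms}
M^{n-1}\binom sj\in\frac{M}{w^{n-2}(n-2)!}\,\Z.
\end{equation}
So Lemma~\ref{lem:lift} shows that each $x\in\N'$ satisfies $M^{n-1}D_Mx\in\N$ for all sufficiently divisible admissible $M$. It also applies to
\begin{equation}\label{eq:distfamily}
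[t^M]-M^{n-1}\sum_{\zeta^M=1}[\zeta t]\qquad\text{on }P^1,\text{ with }q=0,
\end{equation}
and shows that $M^{n-1}D_M$ is the identity modulo $\N$. It follows that $\N=\N'$ and that $M$ is invertible on $A[F^\flat]/\N$. This group is thus a $\Q$-vector space, and case (II) is reduced to case (I).

Let $A=\Q$ and $G=\Q[F^\flat]/\N$. It remains to deal with points at which (P1) fails. Put
\[
d(x)=[x^2]-2^{n-1}([x]+[-x]),\qquad\iota(x)=[x]+(-1)^n[x^{-1}].
\]
Taking $q=0$ shows that $d(x)=0$ in $G$ if $x^2\in F^\flat$. Taking $q\in F^\flat$ shows that $\iota(x)$ has the same class $c\in G$ for all $x\in F^\flat$. Since $d(x)+(-1)^nd(x^{-1})=(1-2^n)c$, we have $c=0$.

The coefficient of $[1]$ in $d(1)$ is nonzero. So the projection to $G$ extends uniquely to a map $\epsilon\colon\Q[P^1_F]\to G$ which kills $[0]$, $[\infty]$ and $d(1)$. These three elements vanish in $\sB_n$, so $G\to\sB_n$ is onto.

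For injectivity it suffices to show that $\epsilon\alpha(p)=\epsilon\alpha(q)$ for each closed $\alpha$, each $q\in Y(F)$, and almost all $p$, because $Y(F)$ is infinite. This is true for the constants $[0]$, $[1]$ and $[\infty]$. It is true for $\iota(z)$ if $z$ has a pole at $q$, and for $d(z)$ if $z$ is nonconstant with $z(q)=1$, since both sides are then zero. After subtracting multiples of these elements from $\alpha$, the triple $(\alpha,p,q)$ is good. The equality then holds because $\N=\N'$.
\end{proof}

\subsection{Changing the logarithms}
Let $\Sigma=1+\Delta$ be the shift $[u,v]\mapsto[u+\tau,v]$.

\begin{lemma}\label{lem:moments}
Let $\beta_j\in A[\widehat F]$ be given for finitely many $j\in\Z$, and put $\mu_k=\sum_jj^k\beta_j$. Suppose that $\mu_0=0$ in $A[\widehat F]$ and that $\mu_k=0$ in $\sBh_{n-k}$ for $1\leq k\leq n-2$. Then the class of $\sum_j\Sigma^j\beta_j$ in $\sBh_n$ lies in $\chi(S^{n-1})$.
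\end{lemma}
\begin{proof}
Use the notation~\eqref{eq:const}. Replace each $[u,v]$ in $\beta_j$ by $(u+ja,v)$, and let $\alpha_0$ be the sum over $j$. For $1\leq k\leq n-1$ we have $\eta_{n-k}(\mu_k)=dQ_k$ with $Q_k\in S^{n-k}$. Hence
\[
\eta_n(\alpha_0)=\sum_{k=1}^{n-1}\binom{n-1}{k}a^k\,dQ_k\equiv-f\,da,\qquad f=\sum_{k=1}^{n-1}k\binom{n-1}{k}a^{k-1}Q_k,
\]
modulo exact forms. Every monomial of $f$ has a factor from $E$. By~\eqref{eq:powers} and~\eqref{eq:shift}, $f$ is an $A$-linear combination of powers $(x+ja)^{n-1}$ with $x\in E\setminus\Z\tau$ and $j\in\Z$. Add to $\alpha_0$ the same combination of the elements $(x+ja,y+a)-(x+ja,y)$, where $(x,y)\in\widehat F$. The resulting family $\alpha$ has a symmetric tensor $T_\alpha$ with no term $a^{\otimes n}$.

The log-point $\tp$ kills the added terms and their projections. It takes the projections of $\alpha_0$ to combinations of the $\mu_k$ and their projections. The $\mu_k$ vanish by assumption, so their projections are torsion. Multiply $\alpha$ by a suitable unit of $A$, and replace $\Lambda_0$ by $\frac1N\Lambda_0$ for a suitable admissible $N$, leaving $a$ unchanged. Then $T_\alpha$ is divisible by $L_n$ and $\tp$ kills the lower levels. Hence $\tq(\alpha)=\tp(\alpha)=0$ in $\sBh_n$, which is the assertion.
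\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
Let $\mathcal K_j\subset\sBh_n$ be the sum of $\chi(S^{n-1})$ and the image of $\Delta^jA[\widehat F]$. Then $\Phi\chi=0$, the map $\Phi_i$ vanishes on $\mathcal K_j$ for $i<j$, and $\Phi_j(\Delta^j\gamma)=j!\,r(\gamma)$. It suffices to prove that $\mathcal K_{n-1}=\chi(S^{n-1})$ and that $\Phi_j\colon\mathcal K_j/\mathcal K_{j+1}\to\sB_{n-j}$ is bijective for $j\leq n-2$.

When a sum $\sum_i\Delta^i\gamma_i$ is expanded in powers of $\Sigma$, the elements $\mu_k$ of Lemma~\ref{lem:moments} are
\begin{equation}\label{eq:triangular}
\mu_k=k!\,\gamma_k+(\text{an integer combination of the }\gamma_i\text{ with }i<k).
\end{equation}
Applying the lemma to $\Delta^{n-1}\gamma$ gives the first claim.

The map $\Phi_j$ is onto by part (a) in weight $n-j$. Suppose that $r(\gamma)=0$ in $\sB_{n-j}$. The class of $\Delta^j\gamma$ modulo $\mathcal K_{j+1}$ depends only on $r(\gamma)\in A[F^\flat]$, so by part (a) we may assume that $\gamma=0$ in $\sBh_{n-j}$. If $j=0$ we are done. Otherwise put $\gamma_j=\gamma$. The groups $\sBh_{n-k}$ are divisible, so by~\eqref{eq:triangular} we can choose $\gamma_{j+1},\dots,\gamma_{n-2}$ in turn to make each $\mu_k$ vanish in $\sBh_{n-k}$. Lemma~\ref{lem:moments} then gives $\Delta^j\gamma\in\mathcal K_{j+1}$.
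\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(a)}
We work over $\Q$ and write $E_\Q=V\oplus\Q\tau$, where $V=\ker\phi\cong F^*_\Q$. The Koszul complex
\[
S^{n-1}\to S^{n-2}\otimes E_\Q\to\cdots\to S^1\otimes\wedge^{n-2}E_\Q\to\wedge^{n-1}E_\Q,\qquad u^k\otimes a\mapsto u^{k-1}\otimes u\wedge a,
\]
is acyclic. It maps to $\Gh(F,n)_\Q$ by $\chi\otimes1$, and by $a\mapsto-\tau\wedge a$ in the last degree. As in Corollary~\ref{cor:structure}, $\chi$ has kernel $\Q\tau^k$ on $S^k$. So the kernel of this chain map is the complex
\[
\Q\to E_\Q\to\cdots\to\wedge^{n-2}E_\Q\to\tau\wedge(\wedge^{n-2}E_\Q),\qquad a\mapsto\tau\wedge a,
\]
which is acyclic. Hence the image $\mathcal X$ is acyclic.

By Theorem~\ref{thm:structure}(b), the kernel of the surjection $\Gh(F,n)_\Q/\mathcal X\to\Gamma(F,n)_\Q$ is zero in degree $n$. In degree $k+1<n$ it is $X_k\oplus X_k'$, where
\[
X_k=\bigoplus_{j=1}^{n-k-2}\sB_{n-k-j}\otimes\wedge^kV,\qquad X'_k=\bigoplus_{j=0}^{n-k-2}\sB_{n-k-j}\otimes\tau\wedge(\wedge^{k-1}V).
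\]
On generators one has $(\Phi_j\otimes1)\delta=\delta\Phi_j+\Phi_{j+1}\otimes\tau$. So the $X'_k$ form a subcomplex, and the component $X_k\to X'_{k+1}$ of the differential is an isomorphism. As $X'_0=0$, the kernel is acyclic.\qed

\subsection{Reduction of Theorem~\ref{thm:A}(b) to the torsion subgroup}\label{sec:reduction}
Assume case (II). The terms of $\Gh(F,n)_A$ and $\Gamma(F,n)_A$ in degrees at least $2$ are $\Q$-vector spaces.

The isomorphism of Theorem~\ref{thm:structure}(a) factors through $\B_n(F)_A$. The cokernel of $A[F^\flat]\to\B_n(F)_A$ is generated by $[1]$. By~\eqref{eq:dist} it is killed by $1-m^{n-1}$ for all admissible $m$, and these numbers generate the unit ideal of $A$. Hence $\B_n(F)_A=\sB_n$.

By Corollary~\ref{cor:structure}, the map $\Gh(F,n)_A\to\Gh(F,n)_\Q$ is onto, and its kernel is $C_n$ in degree one. Given part (a), it only remains to prove that $C_n\cong\Q/A$. By Lemma~\ref{lem:chi}, $C_n$ is a quotient of $\Q/L_nA$. So it suffices to show that $C_n$ has nonzero $\ell$-primary part for each admissible prime $\ell$.

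\section{An $\ell$-adic analogue of $\Lh_n$}\label{sec:ladic}
We keep case (II), fix an admissible prime $\ell$, and let $N$ run through the powers of $\ell$. We detect $C_n$ by an \'etale version of~\eqref{eq:Ln}. The class $\pol_n$ below is the $\ell$-adic polylogarithm, which goes back to Soul\'e and Deligne; see~\cite{De,NW}.

\subsection{Definition of the classes}
Let $X$ be the spectrum of a finitely generated subfield $k\subset F$, or a curve over $k$, and let $\rho\colon\Lambda\to\mathcal O(X)^*$ be a homomorphism. We write $H^1(X,-)$ for continuous cohomology of $\pi_1(X)$. The \'etale sheaves
\[
M_N=\{(x,y)\in\Lambda\times\mathbb G_m\mid y^N=\rho(x)\}\big/\{(Nx,\rho(x))\}
\]
have as their limit an extension $0\to\Z_\ell(1)\to M\to\Lambda_{\Z_\ell}\to0$. Let $W_n=(\Sym^{n-1}M)(1)$ be the kernel of $\Sym^nM\to\Sym^n\Lambda_{\Z_\ell}$, and let $b\colon\Sym^n\Lambda_{\Z_\ell}\to H^1(X,W_n)$ be the boundary map.

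Suppose that $\rho(u)+\rho(v)=1$. On the cover $y^N=\rho(u)$ of $X$ we have the section $(u,y)$ of $M_N$ and the Kummer class of the unit $1-y$. Take the trace to $X$ of $(u,y)^{n-1}\cup(1-y)$. The norm of $1-y$ to the previous level is $1-y^\ell$, so these traces define a class $\pol_n(u)\in H^1(X,W_n)$. Put
\[
c_n(u,v)=n\pol_n(u)-b(u^{n-1}v),
\]
and extend linearly. Note that $c_1=0$.

A functional $\psi\colon\Lambda\to\Z$ induces a derivation $D_\psi$ of $\Sym M$, which maps $W_n$ to $W_{n-1}$. We have $D_\psi\pol_n(u)=(n-1)\psi(u)\pol_{n-1}(u)$. If $T_\alpha$ is symmetric, then $D_\psi\sum r_iu_i^{n-1}v_i=n\sum r_i\psi(u_i)u_i^{n-2}v_i$, and so
\begin{equation}\label{eq:Dc}
D_\psi c_n(\alpha)=n\,c_{n-1}(\partial_\psi\alpha).
\end{equation}

\begin{lemma}\label{lem:constant}
Let $n\geq2$. The map $H^1(k,\Z_\ell(n))\to H^1(X,W_n)$ is injective. If $c\in H^1(X,W_n)$ is killed by all $D_\psi$, then $(n-1)!\,c$ lies in its image.
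\end{lemma}
\begin{proof}
The group $H^1(X_{\bar k},\Z_\ell(n))$ is torsion free with weights $1-2n$ and $2-2n$, so it has no $G_k$-invariants. Thus $H^1(X,\Z_\ell(n))=H^1(k,\Z_\ell(n))$. The module $W_n/\Z_\ell(n)$ is an iterated extension of nontrivial Tate twists of $\Z_\ell$. It has no invariants, which gives injectivity.

The $D_\psi$ combine to an embedding of $W_n/\Z_\ell(n)$ in $W_{n-1}\otimes\Lambda$. Rationally the cokernel is again an iterated extension of nontrivial Tate twists, so its invariants are torsion. In a basis of $M$ the embedding is the differential with respect to the variables from $\Lambda$. By Euler's identity, the torsion of the cokernel is killed by $(n-1)!$. Hence $(n-1)!\,c$ maps to zero in $H^1(X,W_n/\Z_\ell(n))$.
\end{proof}

\subsection{Vanishing on relations}
Let $\mathcal E_n$ be the direct limit of the groups $H^1(k,W_n)$, over lattices $\Lambda\subset E$ and finitely generated fields $k$ with $\pi(\Lambda)\subset k\subset F$. Put $e_n=1!\,2!\cdots(n-1)!$.

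\begin{proposition}\label{prop:ladic}
The map $e_nc_n\colon\Z[\widehat F]\to\mathcal E_n$ vanishes on $\Rt_n(F)$.
\end{proposition}
\begin{proof}
We use induction on $n$. Let $\alpha$, $\tp$ and $\tq$ be as in Definition~\ref{def:R}. Choose a finitely generated field of definition $k$, and let $X\subset Y$ be the locus where $\rho(\Lambda)$ consists of units.

We show by induction on $l<n$ that, after enlarging $k$, we have $e_lc_l(\alpha')=0$ on $X$ for all level $l$ projections $\alpha'$. By~\eqref{eq:Dc} and Lemma~\ref{lem:constant}, $e_lc_l(\alpha')$ comes from a class in $H^1(k,\Z_\ell(l))$. The image of this class in $\mathcal E_l$ is $e_lc_l(\tp\alpha')=0$. By the injectivity in Lemma~\ref{lem:constant}, the class vanishes over a larger $k$, as required.

It follows in the same way that $e_nc_n(\alpha)$ comes from a class $\kappa\in H^1(k,\Z_\ell(n))$. Its image in $\mathcal E_n$ is $e_nc_n(\tp\alpha)$. We show that it is also $e_nc_n(\tq\alpha)$.

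Pull back to $L=\bigcup_Nk((t^{1/N}))$. Since $G_L\to G_k$ is onto, restriction from $k$ to $L$ is injective on $H^1$. Write $\rho(x)=\pi(\tq x)g(x)$. The element $g(x)\in t^\Z(1+tk[[t]])$ has canonical $N$th roots in $L$. So $(x,y)\mapsto(\tq x,y_0)$, with $y_0=y/g(x)^{1/N}$, maps the module $M$ of $\Lambda$ to that of $\tq(\Lambda)$. Consider the image of $c_n(u_i,v_i)$ under this map.

If $z_i(q)=0$, then $1-y$ is an $N$th power and $\tq(v_i)=0$, so the image is zero. Otherwise $1-y$ equals $1-y_0$ up to an $N$th power, except on a component where $y_0=1$. On such a component $z_i(q)=1$, so $(u_i,y)$ maps to zero by (P2). Hence the image is $c_n(\tq u_i,\tq v_i)$ if $z_i(q)\in F^\flat$, and it is a class independent of $i$ if $z_i(q)=1$. The latter terms cancel by (P1).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}(b)]
Let $w>1$ be a power of $\ell$ and $u=\tau/w$. Suppose that $m\chi(u^{\otimes(n-1)})=0$ in $\Bh_n(\widehat F)$. Since $c_n(u,v+\tau)-c_n(u,v)=-b(wu^n)$, Proposition~\ref{prop:ladic} shows that $me_nwu^n$ lifts to an invariant element of $\Sym^nM$ for some $k$ and $\Lambda$.

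As a $\Z_\ell$-module, $M$ is split by $x\mapsto\tilde x=(x,\pi(x/N))_N$, and $\Z_\ell(1)$ is generated by $\varepsilon=(0,\pi(\tau/N))_N$. The element $w\tilde u-\varepsilon=(\tau,1)_N$ is invariant. As $W_n\otimes\Q$ has no invariants, the lift must be $me_nw(\tilde u-\varepsilon/w)^n$. Its coefficient of $\varepsilon^n$ is integral, so $w^{n-1}$ divides $me_n$. Letting $w$ grow, we see that the $\ell$-primary part of $C_n$ is nonzero. By Section~\ref{sec:reduction} this concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}(c)}\label{sec:torsion}
Let $F\subset\C$. Write $I_n=(-1)^n(n-1)!\Lh_n$ for the function~\eqref{eq:Ln}, and put $J_k(\gamma)=\int_\gamma u^{k-1}dv$. If $\gamma$ is preceded by a loop $g$ with winding number $a$ around $0$, then
\begin{equation}\label{eq:paths}
J_n(g\gamma)=J_n(g)+\sum_{j=0}^{n-1}\binom{n-1}{j}(a\tau)^jJ_{n-j}(\gamma).
\end{equation}
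On the two standard loops all $J_k$ vanish, except that $J_1=\tau$ on the loop around $1$. Hence $J_n(g)\in\Z\tau^n$ for all $g$, and the commutator of the standard loops has $J_n=\pm\tau^n$. In particular,
\begin{equation}\label{eq:Ichi}
I_n\big(\chi(u^{\otimes(n-1)})\big)=-\tfrac1n\,\tau u^{n-1}.
\end{equation}
Let $T_\alpha$ be symmetric, let $\tp$ be a regular log-point, and let $\psi\colon\Lambda\to\Z$. Expanding $\frac1nT_\alpha(\tp+\tau\psi,\dots,\tp+\tau\psi)$ and using~\eqref{eq:paths}, we obtain modulo $\Z\tau^n$
\begin{equation}\label{eq:change}
I_n\big((\tp+\tau\psi)\alpha\big)=\sum_{j=0}^{n-2}\binom{n-1}{j}\tau^jI_{n-j}\big(\tp(\partial_\psi^j\alpha)\big)-\frac{\tau^n}{n}T_\alpha(\psi,\dots,\psi).
\end{equation}

This is a form of~\cite[Lemma~5.2]{Z}, and it gives Zickert's theorem $I_n(\Rt_n(\C))=0$ as follows. For $\alpha$ as in Definition~\ref{def:R}, \eqref{eq:change} and induction on $n$ show that $I_n(\tp\alpha)$ depends only on the regular point $p$. It is constant in $p$ because $T_\alpha$ is symmetric. As $p$ tends to the point of a permissible $\tq$ along $t>0$, choose $\tp(x)=\tq(x)+\ord_q(\rho x)\log t+O(t)$. By~\cite[Lemma~2.12]{Z} the terms with $z_i\to0$ tend to $0$, and those with $z_i\to1$ have a common limit. So the constant is $I_n(\tq\alpha)$.

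Now let $F$ be algebraically closed. Since $C_n\cong\Q/\Z$, it suffices to find, for each $m\geq1$, an element $x\in\Bh_n(\widehat F)$ with $mx=0$ and $I_n(x)=\tau^n/m$.

Apply the construction of Lemma~\ref{lem:lift} to~\eqref{eq:distfamily} with $M=m\cdot n!$, taking $c_i=0$ for the term $[t^M]$. By~\eqref{eq:denoms} all other coefficients of $\alpha_0$ are divisible by $m$. So are the $n_k$ in~\eqref{eq:lift}, if we apply~\eqref{eq:powers} to $f/m$. We obtain a closed family
\[
\widehat\alpha=(u,v)-m\alpha',\qquad\rho(u)=t^M,
\]
on a cover $Y$ of $P^1$, where $\alpha'$ has integer coefficients.

Choose a regular log-point $\tp_0$ at a general point of $Y(F)$. Since $\widehat\C$ is connected, there is a loop in $\widehat\C$, based at $(\tp_0u,\tp_0v)$, on which $dI_n$ has period $\tau^n$. We may assume that it avoids the finitely many values of $z=t^M$ over which $Y$ is ramified or has a non-regular point. Lift it to a path in $Y(\C)$, and continue $\tp_0$ along the path to log-points $\tp_s$, $0\leq s\leq1$. The end point is defined over $F$, and $\tp_1$ agrees with $\tp_0$ on $u$ and $v$.

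When the lattice is divided by $N$, the maps $\exp(\tp_s/N)$ trace out a path on the cover $Y'$. So $\tp_0$ and $\tp_1$ both extend to log-points on $Y'$. By Section~\ref{sec:divide} we get $\tp_0(\widehat\alpha)=\tp_1(\widehat\alpha)$ in $\Bh_n(\widehat F)$. Hence $x=\tp_1(\alpha')-\tp_0(\alpha')$ satisfies $mx=0$. Finally, $dI_n(\tp_s\widehat\alpha)=0$, so
\[
I_n(x)=\int_0^1dI_n(\tp_s\alpha')=\frac1m\int_0^1dI_n(\tp_su,\tp_sv)=\frac{\tau^n}{m}.
\]
This concludes the proof.\qed

\section{Comparing $\Lh_n$ and the cycle map}\label{sec:cycle}
We now prove Theorem~\ref{thm:B}. We use the known structure of the motivic cohomology of an algebraically closed field (see~\cite[Thm.~1.1]{Ge}, \cite[Ch.~VI]{We}). For $i\neq1$ the group $\HM^i(F,\Z(n))_A$ is uniquely divisible. For $i=1$ it is divisible with torsion subgroup $(\Q/A)(n)$, and for $F\subset\C$ the cycle map is injective on this subgroup.

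\subsection{The Galois action}
By Lemma~\ref{lem:spec}(a), the map $\B_l(k)_\Q\to\B_l(k')_\Q$ is injective for any extension $k'$ of an algebraically closed field $k$. If $Y$ is a curve over $k$, a closed element over $k(Y)$ equals its value at a point of $Y(k)$, as one sees by extending scalars to $k(Y)$. Induction on the transcendence degree gives $H^1(\Gamma(\Qb,n))_\Q=H^1(\Gamma(\C,n))_\Q$. By Theorem~\ref{thm:A}(b) and (c), it follows that $H^1(\Gh(\Qb,n))=\widehat H_n$. From now on $F=\Qb$.

A \emph{lift} of $\sigma\in G_\Q$ on a lattice $\Lambda\subset E$ is a homomorphism $\ts\colon\Lambda\to E$ with $\pi\ts=\sigma\pi$. We can conjugate families by $\sigma$ and compose log-points with $\ts$. By induction on $l$, a given element of $\Rt_l(F)$ is therefore taken into $\Rt_l(F)$ by all lifts of all $\sigma$, once $\Lambda$ is large enough.

Let $\beta\in\Z[\widehat F]$ represent a class in $\widehat H_n$. It is a closed constant family. So on a suitable lattice $\Lambda_0\subset E$ it has proper ambiguity and its lower levels are killed. If $\Lambda\supset\Lambda_0$ is large, every lift $\ts$ restricts to a log-point of the conjugate family which kills the lower levels. Hence the class $\sigma\beta$ of $\ts(\beta)$ is independent of the lift, and by the previous paragraph it depends only on the class of $\beta$. This defines an action of $G_\Q$. It is discrete, since $\sigma\beta=\beta$ if $\sigma$ fixes $\pi(\Lambda)$.

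\subsection{Review of motivic periods}
Let $\PP=\bigoplus_{k\geq0}\PP_k$ be the algebra of effective motivic periods of mixed Tate motives over $\Qb\subset\C$, formed with the Betti realization and the canonical fiber functor~\cite{DG,Br}. The period map identifies $\PP_1$ with $E$. The Lie algebra $\mathfrak u$ of the unipotent motivic Galois group acts on $\PP$ by derivations. We use the following standard facts.

\begin{enumerate}[label=(M\arabic*)]
\item The elements killed by $\mathfrak u$ form $\Q[\tau]$. The space $\Prim_n=\{x\in\PP_n\mid\mathfrak ux\subset\Q\}$ is an extension of $\HM^1(\Qb,\Q(n))$ by $\Q\tau^n$~\cite{DG,Br}.

\item Iterated integrals along a path $\gamma$ from $0$ to $z\in\Qb^\flat$ lift to $\PP$, compatibly with products and with composition of paths. For $D\in\mathfrak u$,
\[
D\Li_k^\m(\gamma)=(Du)\Li_{k-1}^\m(\gamma)+\langle D,\{z\}_k\rangle,\qquad\Li_0^\m=0,
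\]
where $\{z\}_k$ is the motivic polylogarithm in the Lie coalgebra dual to $\mathfrak u$~\cite{BD,DG,Go2}. For $k\geq2$ the map $[z]\mapsto\{z\}_k$ factors through $\B_k(\Qb)$, by the injectivity of the Borel regulator~\cite{BD,Go}.

\item Let $\mathbb A=\widehat\Z\otimes\Q$. Through the comparison of Betti and \'etale realizations, $G_\Q$ acts on the $\mathbb A$-algebra $\PP\otimes\mathbb A$. An element $\sigma$ takes an integral along $\gamma$ to the same integral along the profinite path $\sigma\gamma$ from $0$ to $\sigma z$~\cite{De,DG}.

\item A class $\xi\in\HM^1(\Qb,\Z(n))$ gives an extension of $\Z$ by $\Z(n)$ with compatible integral Betti and \'etale realizations, whose Hodge class is $\cl(\xi)$~\cite{Bl,Sc,Hu}. An integral Betti lift of $1$ thus defines $\cl^\m(\xi)\in\Prim_n/\Z\tau^n$ with period $\cl(\xi)$, and $\sigma\cl^\m(\xi)\equiv\cl^\m(\sigma\xi)$ modulo $\widehat\Z\tau^n$.
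\end{enumerate}

The map $\cl^\m$ is a homomorphism of divisible groups which is bijective on torsion and bijective modulo torsion. So it is an isomorphism.

\subsection{Construction of $\lambda_n$}
By (M2), formula~\eqref{eq:Ln} defines $I_n^\m\colon\Z[\widehat F]\to\PP_n/\Z\tau^n$, and \eqref{eq:paths} and~\eqref{eq:change} hold for the motivic integrals. Integration by parts gives
\[
J_n^\m=(-1)^n(n-1)!\sum_{j=0}^{n-1}\frac{(-u)^j}{j!}\Li^\m_{n-j}.
\]
When $D\in\mathfrak u$ is applied, the terms containing $Du$ telescope. As $\langle D,\{z\}_1\rangle=-Dv$, we get
\begin{equation}\label{eq:DI}
DI_n^\m(u,v)=(-1)^n(n-1)!\sum_{j=0}^{n-2}\frac{(-u)^j}{j!}\langle D,\{z\}_{n-j}\rangle+\frac{n-1}{n}u^{n-2}(uDv-vDu).
\end{equation}
Suppose that $\delta\beta=0$, and sum~\eqref{eq:DI} over the terms of $\beta$. Everything except the term $j=0$ factors through an iterate of $\delta$, and so vanishes. Hence $I_n^\m(\beta)$ lies in $\Prim_n/\Z\tau^n$, and its rational class is $(-1)^n(n-1)!\{r\beta\}_n$.

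If $\beta\in\Rt_n(F)$, then $I_n^\m(\beta)$ is therefore a rational multiple of $\tau^n$. Its period $I_n(\beta)$ is zero modulo $\Z\tau^n$, so $I_n^\m(\beta)=0$. We may thus define
\[
\lambda_n=(-1)^n(\cl^\m)^{-1}\circ I_n^\m\colon\widehat H_n\to\HM^1(\Qb,\Z(n)).
\]
It satisfies $\cl\circ\lambda_n=(n-1)!\Lh_n$, and it is bijective on torsion by Theorem~\ref{thm:A}(c).

\begin{lemma}
The map $\lambda_n$ is $G_\Q$-equivariant.
\end{lemma}
\begin{proof}
Let $\beta=\sum r_i[u_i,v_i]$, $\Lambda_0$ and $\ts$ be as in the definition of the action. Each $x\in E=\PP_1$ is the integral of $dz/z$ along a path in $\C^*$. So the action (M3) has the form $\sigma x=\ts x+\psi(x)\tau$ on $\Lambda_0$, for a homomorphism $\psi\colon\Lambda_0\to\widehat\Z$.

Choose paths $\gamma_i$ and $\gamma_i'$ ending at $(u_i,v_i)$ and $(\ts u_i,\ts v_i)$. Then $\sigma\gamma_i=g_i\gamma_i'$, where $g_i$ is a profinite loop with winding numbers $\psi(u_i)$ and $\psi(v_i)$. By continuity, \eqref{eq:paths} holds for profinite loops, with $J_n^\m(g)\in\widehat\Z\tau^n$. The computation of~\eqref{eq:change} therefore gives
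\[
\sigma I_n^\m(\beta)\equiv\sum_{j=0}^{n-2}\binom{n-1}{j}\tau^jI^\m_{n-j}\big(\ts(\partial_\psi^j\beta)\big)-\frac{\tau^n}{n}T_\beta(\psi,\dots,\psi)\pmod{\widehat\Z\tau^n}.
\]
For $j\geq1$ the element $\ts(\partial_\psi^j\beta)$ is a $\widehat\Z$-linear combination of elements of $\Rt_{n-j}(F)$. By proper ambiguity and continuity, $T_\beta(\psi,\dots,\psi)\in n\widehat\Z$. So only the term $I_n^\m(\sigma\beta)$ remains. Since $\PP_n/\Z\tau^n$ injects into $(\PP_n\otimes\mathbb A)/\widehat\Z\tau^n$, the lemma follows from (M4).
\end{proof}

Finally, let $n\leq3$ and let $K$ be a number field. For $k=2,3$, the groups defined by the five term relation and by Goncharov's trilogarithm relations surject onto $\B_k(K)_\Q$. By~\cite[Thm.~C.c]{KRS1} and~\cite[Thm.~A]{KRS2} they map rationally isomorphically onto the weight $k$ part of the motivic Lie coalgebra. Hence so does $\B_k(K)_\Q$. Thus $\Gamma(K,n)_\Q$ is the weight $n$ part of the Chevalley--Eilenberg complex of that coalgebra, and it computes $\HM^*(K,\Q(n))$. Passing to the limit, Conjecture~\ref{conj:G} holds for $(\Qb,n)$, and $\lambda_n$ is bijective modulo torsion. This concludes the proof of Theorem~\ref{thm:B}.\qed

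\subsection{Proof of Corollaries~\ref{cor:equiv} and~\ref{cor:NF}}\label{sec:cors}
Let $F$ be algebraically closed. By Theorem~\ref{thm:A}, the groups $H^i(\Gh(F,n))_A$ and $\HM^i(F,\Z(n))_A$ are divisible and have isomorphic torsion subgroups. Their quotients by torsion are the two sides of Conjecture~\ref{conj:G}. This proves the equivalence in Corollary~\ref{cor:equiv}. The case of $\Qb$ was treated above. For $F=\overline\F_p$ both sides of the conjecture vanish. Indeed, $F^*$ and the higher $K$-groups are torsion, and if $x\in\F_q$ then $[x]=[x^q]=q^n[x]$ by~\eqref{eq:dist}.

By Borel's theorem, $\HM^i(\Qb,\Z(n))=0$ for $i\neq1$. The Rost--Voevodsky theorem identifies motivic and \'etale motivic cohomology in degrees $i\leq n$, so
\[
\HM^i(K,\Z(n))\cong H^{i-1}\big(G_K,\HM^1(\Qb,\Z(n))\big),\qquad1\leq i\leq n.
\]
The source and target of $\lambda_n$ are extensions of $\Q$-vector spaces by the same torsion module. A discrete $\Q$-vector space has no higher Galois cohomology, so Corollary~\ref{cor:NF}(a) follows.

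For part (b), let $\beta\in H^1(\Gh(K,n))$. The group $E=\exp^{-1}(K^*)$ is free, so we may view $\beta$ as a constant family on a direct summand $\Lambda$ of $E$. If $n=2$, the equation $\delta\beta=0$ says that $\beta$ has proper ambiguity.

If $n>2$, every $\psi\colon\Lambda\to\Z$ extends to $E$, so $\partial_\psi\beta\in\Rt_{n-1}(K)$. Hence the lower levels of $\beta$ are killed, $T_\beta$ is symmetric, and the divisibilities of Definition~\ref{def:proper} hold for $l<n$. In particular $L_{n-1}$ divides $T_\beta(\psi,\dots,\psi)$. Since $L_n=\nu_nL_{n-1}$, the family $\nu_n\beta$ has proper ambiguity.

In both cases a lift of $\sigma\in G_K$ restricts to another log-point of $\nu_n\beta$. So $G_K$ fixes the image of $\nu_n\beta$ in $\widehat H_n$, and $\lambda_n(\nu_n\beta)$ lies in $\HM^1(K,\Z(n))$.\qed

\section{Proof of Theorem~\ref{thm:C}}\label{sec:counter}

\subsection{Degree one}
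Let $n$ be a power of $\ell$, so that $L_n=\ell L_{n-1}$, and put
\[
\xi=\chi\big(L_{n-1}\tau^{\otimes(n-1)}\big)\in\Bh_n(\widehat\Q).
\]
By Lemma~\ref{lem:chi} we have $\ell\xi=0$ and $\delta\xi=\chi(L_{n-1}\tau^{\otimes(n-2)})\otimes\tau=0$. By~\eqref{eq:Ichi}, $I_n(\xi)=-L_{n-1}\tau^n/n$, which has order $\ell$. This proves (a).

\begin{remark}\label{rm:needed}
Suppose that Definition~\ref{def:proper} were imposed only for $l=2$ and $l=n$. The proof of Lemma~\ref{lem:chi} would then make $\chi(4\tau^{\otimes3})$ a relation in weight $4$ over $\Q$. Its boundary is $\chi(8\tau^{\otimes2})\otimes\frac\tau2$. This is nonzero, since $\frac\tau2$ belongs to a basis of $E$ and $I_3(\chi(8\tau^{\otimes2}))=-\frac83\tau^3$.
\end{remark}

\subsection{Degree $n-\ell$}
Put $m=n-\ell$ and localize at $\ell$. The group $E$ is free of infinite rank, and $\tau\notin\ell E$ by the assumption on $K$. So there are $x_1,\dots,x_m\in E$ and a homomorphism $h\colon E\to\F_\ell^{m+1}$ which takes $\tau,x_1,\dots,x_m$ to the standard basis $f_0,\dots,f_m$.

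For $w=\sum w_if_i$, let $D_w$ be the derivation of the exterior algebra of $\F_\ell^{m+1}$ with $D_wf_i=w_i^{\ell-1}f_i$. On the degree $m$ term of $\Gh(K,n)$ define
\[
\Theta\colon\Bh_{\ell+1}(\widehat K)\otimes\wedge^{m-1}E\to\wedge^{m+1}\F_\ell^{m+1}=\F_\ell,\qquad[u,v]\otimes a\mapsto hu\wedge hv\wedge D_{hu}(ha).
\]
This expression is linear in $u^{\otimes(\ell-1)}\otimes(u\wedge v)$. It vanishes on $\Rt_{\ell+1}(K)$ because relations have symmetric tensors. By Fermat's little theorem $D_ww=w$. Hence $\Theta([u,v]\otimes u\wedge a)=0$, that is, $\Theta$ vanishes on coboundaries.

It remains to find a cocycle on which $\Theta$ is nonzero. The polynomial
\[
g(s)=(x_1+sx_2)^{\otimes\ell}-s^\ell x_2^{\otimes\ell}
\]
has degree $\ell-1$ in $s$. By Lagrange interpolation, its linear coefficient is $y=\sum_{s=0}^{\ell-1}c_sg(s)$, with $c_s\in\Z_{(\ell)}$ and $\sum c_ss=1$. In particular $y\in P^\ell$. Let $a=x_3\wedge\dots\wedge x_m$ and
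\[
\xi=\chi(x_1^{\otimes\ell})\otimes x_2\wedge a+\chi(y)\otimes x_1\wedge a.
\]
We have $y=y'\otimes x_1+x_1^{\otimes(\ell-1)}\otimes x_2$ for some $y'\in P^{\ell-1}$, so $\delta\xi=0$ by Lemma~\ref{lem:chi}.

The map $\Theta$ vanishes on $\chi(x_1^{\otimes\ell})\otimes x_2\wedge a$ and on $\chi(x_2^{\otimes\ell})\otimes x_1\wedge a$, whereas
\[
\Theta\big(\chi((x_1+sx_2)^{\otimes\ell})\otimes x_1\wedge a\big)=(f_1+sf_2)\wedge f_0\wedge f_1\wedge f_3\wedge\dots\wedge f_m=s.
\]
Hence $\Theta(\xi)=1$, which proves (b).

\subsection{Degree $n$}
The coboundaries in $\wedge^nE$ include all $u\wedge v\wedge a$ with $(u,v)\in\widehat\Q$, and hence all $u\wedge\tau\wedge a$. So $H^n(\Gh(\Q,n))$ is a quotient of $K_n^M(\Q)$. For $n\geq3$ this group is $\Z/2$, generated by $\{-1,\dots,-1\}$. The relation $x\wedge x=0$ kills the generator, which proves (c).

For the last statement of the theorem we recall the following (see~\cite[Chs.~III and VI]{We}). The torsion subgroup of $\HM^1(\Q,\Z(n))$ is $\Z/2$ for odd $n$, the group $\HM^i(\Q,\Z(n))$ is a $2$-group for $i\geq3$, and $\HM^n(\Q,\Z(n))=K_n^M(\Q)$. Thus (c) gives a discrepancy for every $n\geq3$. Part (a) gives one at an odd prime for $n=3$ and $n=5$, and part (b) with $\ell=3$ does so for all $n\geq6$.\qed

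\begin{thebibliography}{GKLZ}
\bibitem[BD]{BD} A.~Beilinson and P.~Deligne. Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 97--121, 1994.
\bibitem[Bl]{Bl} S.~Bloch. Algebraic cycles and the Beilinson conjectures. \emph{Contemp. Math.} 58, Part I, 65--79, 1986.
\bibitem[Br]{Br} F.~Brown. Notes on motivic periods. \emph{Commun. Number Theory Phys.} 11:557--655, 2017.
\bibitem[dJ]{dJ} R.~de Jeu. Zagier's conjecture and wedge complexes in algebraic $K$-theory. \emph{Compositio Math.} 96:197--247, 1995.
\bibitem[De]{De} P.~Deligne. Le groupe fondamental de la droite projective moins trois points. In \emph{Galois groups over $\Q$}, MSRI Publ. 16, 79--297, 1989.
\bibitem[DG]{DG} P.~Deligne and A.~B. Goncharov. Groupes fondamentaux motiviques de Tate mixte. \emph{Ann. Sci. \'Ecole Norm. Sup.} 38:1--56, 2005.
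\bibitem[DS]{DS} J.~L. Dupont and C.-H. Sah. Scissors congruences II. \emph{J. Pure Appl. Algebra} 25:159--195, 1982.
\bibitem[Ge]{Ge} T.~Geisser. On the structure of \'etale motivic cohomology. \emph{J. Pure Appl. Algebra} 221:1614--1628, 2017.
\bibitem[GZ]{GZ} S.~Goette and C.~K. Zickert. The extended Bloch group and the Cheeger--Chern--Simons class. \emph{Geom. Topol.} 11:1623--1635, 2007.
\bibitem[Go1]{Go} A.~B. Goncharov. Polylogarithms and motivic Galois groups. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 43--96, 1994.
\bibitem[Go2]{Go2} A.~B. Goncharov. Galois symmetries of fundamental groupoids and noncommutative geometry. \emph{Duke Math. J.} 128:209--284, 2005.
\bibitem[GKLZ]{GKLZ} Z.~Greenberg, D.~Kaufman, H.~Li, and C.~K. Zickert. Hopf algebras of multiple polylogarithms, and holomorphic 1-forms. arXiv:2211.08337.
\bibitem[Hu]{Hu} A.~Huber. Realization of Voevodsky's motives. \emph{J. Algebraic Geom.} 9:755--799, 2000. Corrigendum, 13:195--207, 2004.
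\bibitem[KRS1]{KRS1} A.~Kupers, D.~Rudenko, and I.~Sierra. The Goncharov Lie coalgebra of a field. arXiv:2606.23863.
\bibitem[KRS2]{KRS2} A.~Kupers, D.~Rudenko, and I.~Sierra. Mixed Tate motives over number fields. arXiv:2608.26392.
\bibitem[NW]{NW} H.~Nakamura and Z.~Wojtkowiak. On explicit formulae for $l$-adic polylogarithms. Proc. Sympos. Pure Math. 70, 285--294, 2002.
\bibitem[Ne]{Ne} W.~D. Neumann. Extended Bloch group and the Cheeger--Chern--Simons class. \emph{Geom. Topol.} 8:413--474, 2004.
\bibitem[Sc]{Sc} A.~J. Scholl. Extensions of motives, higher Chow groups and special values of $L$-functions. In \emph{S\'eminaire de Th\'eorie des Nombres, Paris, 1991--92}, Progr. Math. 116, 279--292, 1993.
\bibitem[Su]{Su} A.~A. Suslin. $K_3$ of a field, and the Bloch group. \emph{Proc. Steklov Inst. Math.} 183:217--239, 1991.
\bibitem[We]{We} C.~A. Weibel. \emph{The $K$-book}. Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
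\bibitem[ZG]{ZG} D.~Zagier and H.~Gangl. Classical and elliptic polylogarithms and special values of $L$-series. In \emph{The arithmetic and geometry of algebraic cycles}, 561--615, Kluwer, 2000.
\bibitem[Zi1]{Z1} C.~K. Zickert. The extended Bloch group and algebraic $K$-theory. \emph{J. Reine Angew. Math.} 704:21--54, 2015.
\bibitem[Zi2]{Z} C.~K. Zickert. Holomorphic polylogarithms and Bloch complexes. arXiv:1902.03971.
\end{thebibliography}

\end{document}
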